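\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Wres}{Wres}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\vol}{vol}
\newcommand{\PC}{P^{\mathrm C}}
\newcommand{\PG}{P^{\mathrm{GJMS}}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[The operator of Connes and the critical GJMS operator]
{The Conformally Covariant Operator of Connes\\ and the Critical GJMS Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C18; 58J42; 58B34}

\begin{document}

\begin{abstract}
Let $M$ be a closed Riemannian manifold of even dimension $n\ge 6$, and let $F$ be the difference of the projections onto the exact and the coexact forms of degree $n/2$. The Wodzicki residue of $[F,f][F,h]$ defines a conformally covariant differential operator $\PC$ of order $n$, known to agree with the critical GJMS operator for conformally flat metrics. For an arbitrary metric, we show that the difference of the two operators has order at most $n-4$, and we compute its symbol of that order, which is quadratic in the Weyl tensor. It follows that the two operators are equal, or merely isospectral, if and only if $M$ is locally conformally flat. This answers a question of Ugalde. For $n=6$ the result determines $\PC$ completely.
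\end{abstract}

\maketitle

\section{Introduction}

Two constructions attach a conformally covariant differential operator of order $n$ to a Riemannian manifold of even dimension $n$. The first uses the ambient metric and gives the \emph{critical GJMS operator} (see \cite{fg,gjms}). The second uses the Wodzicki residue and the Fredholm module carried by the forms of middle degree. It is due to Connes, who worked it out for $n=4$ and found the Paneitz operator \cite{c}. Ugalde extended it to all even dimensions, proved that the two operators are proportional for conformally flat metrics, and left open their relation in general (see \cite[Section~1]{u2} and \cite{u3}). Already for $n=6$, his analysis in \cite{u1} leaves two coefficients undetermined. We settle the question in every even dimension $n\ge6$: after normalization, the two operators agree \emph{only} for locally conformally flat metrics (Theorem~\ref{flat}). This follows from a closed formula for the leading symbol of their difference (Theorem~\ref{main}).

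We work with the kernel of the operator $F$ of the Fredholm module rather than with its symbol. The description of the residue as a \emph{logarithmic singularity} (see \cite{cm,gvf}) expresses the operator of Connes through the pointwise norm of this kernel (Section~\ref{S32}). For a Ricci-flat metric we need this norm up to order four. We obtain it from the kernel up to order two, by sending the pole to infinity and applying the \emph{Bochner formula} (Section~\ref{S43}). These two devices are familiar from the Yamabe problem \cite{lp} and from Witten's proof of the positive mass theorem \cite{w}.

Along the way we obtain an exact formula on products with a circle (Proposition~\ref{cyl}). We also show that the spectra of the two operators determine the $L^2$ norm of the Weyl tensor (Theorem~\ref{spec}).

For $n\ge8$ we do not compute the lower order terms of the difference. For $n=6$ they are determined by the leading symbol, and we get a complete formula, see \eqref{six}. Its two coefficients appeared earlier in work of Osborn and Stergiou on the Weyl anomaly of a two-form field \cite{os}.

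\section{Weyl tensors and forms of middle degree}

This section is purely algebraic. For the Clifford formalism we follow \cite{bgv}. Throughout the article $n=2m\ge6$, repeated indices are summed, and the squared norm of a tensor is the sum of the squares of all its components. Our curvature conventions are
\[
[\nabla_i,\nabla_j]v_k=R_{ijkl}v_l,\qquad \Ric_{jl}=R_{ijil},\qquad
J=\frac{\Scal}{2(n-1)},\qquad \mathsf S=\frac{\Ric-Jg}{n-2}.
\]
We write $\Delta=d\delta+\delta d$, and $\partial^2=\sum_i\partial_i^2$ on $\R^n$.

\subsection{Three quartic polynomials}

Let $W$ be a \emph{Weyl tensor} on $\R^n$, that is, an algebraic curvature tensor with zero Ricci contraction. For $x\in\R^n$ let $T_{jkl}=W_{ijkl}x_i$ and $E_{jl}=W_{ijkl}x_ix_k$, and set
\begin{equation}\label{w}
w_0(x)=|x|^4|W|^2,\qquad w_1(x)=|x|^2|T|^2,\qquad w_2(x)=|E|^2 .
\end{equation}
For a homogeneous quartic polynomial $p$, let $\widehat p(\xi)=|\xi|^{8-n}\,p(\partial_\xi)|\xi|^n$.

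\begin{lemma}\label{quartic}
At the points of the unit sphere,
\begin{equation}\label{lap}
\partial^2w_0=(4n+8)w_0,\qquad \partial^2w_1=(2n+8)w_1+2w_0,\qquad \partial^2w_2=6w_1 .
\end{equation}
The mean values of $w_0,w_1,w_2$ on this sphere are $|W|^2$, $\frac1n|W|^2$, $\frac{3}{2n(n+2)}|W|^2$. Moreover
\begin{equation}\label{hat}
\begin{aligned}
\widehat w_0&=4n(n-1)(n-2)^2\,w_0,\\
\widehat w_1&=2n(n-1)(n-2)\big((n-4)w_1+w_0\big),\\
\widehat w_2&=n(n-2)\big((n-4)(n-6)w_2+3(n-4)w_1+\tfrac32w_0\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The entries of $E$ are harmonic and $\partial_iE_{jl}=T_{lij}+T_{jil}$. The Bianchi identity gives $T_{lij}T_{jil}=\frac12|T|^2$, so that $\partial^2|E|^2=6|T|^2$. Together with $\partial^2|T|^2=2|W|^2$ this proves \eqref{lap}. It also shows that $\partial^2\partial^2$ sends $w_0,w_1,w_2$ to $8n(n+2)|W|^2$, $8(n+2)|W|^2$, $12|W|^2$. Now the mean value of a quartic $p$ is $\partial^2\partial^2p/(8n(n+2))$, and Hobson's formula for the derivatives of a radial function reads
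\[
\widehat p=n(n-2)\Big((n-4)(n-6)\,p+\frac{n-4}{2}|\xi|^2\partial^2p+\frac18|\xi|^4\partial^2\partial^2p\Big).\qedhere
\]
\end{proof}

\subsection{The two Clifford actions and the Weitzenb\"ock operator}

Let $\varepsilon_i$ and $\iota_i$ be exterior and interior multiplication by $e_i$ on $\Lambda\R^n$. The operators $c_i=\varepsilon_i-\iota_i$ and $\hat c_i=\varepsilon_i+\iota_i$ satisfy
\[
\{c_i,c_j\}=-2\delta_{ij},\qquad \{\hat c_i,\hat c_j\}=2\delta_{ij},\qquad \{c_i,\hat c_j\}=0 .
\]
Let $c(x)=x_ic_i$ and $\hat c(x)=x_i\hat c_i$. The operator $s=s(x)=|x|^{-2}\hat c(x)c(x)$ is the action on forms of the reflection in $x^\perp$. With $s_i=s(e_i)$ we have
\begin{equation}\label{sum}
\hat c_jc_j=s_1+\dots+s_n=0\qquad\text{on }\Lambda^m\R^n .
\end{equation}
A skew matrix $a$ acts on forms by $a_{kl}\varepsilon_k\iota_l=\frac14a_{kl}(\hat c_k\hat c_l-c_kc_l)$. The \emph{Weitzenb\"ock operator} of a curvature tensor $R$ is the symmetric operator
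\begin{equation}\label{weitz}
\cR=-R_{ijkl}\,\varepsilon_i\iota_j\varepsilon_k\iota_l=\tfrac18R_{ijkl}\,c_ic_j\hat c_k\hat c_l+\tfrac14\Scal .
\end{equation}
In each degree its trace is a multiple of $\Scal$. Denote by $\cW$ the Weitzenb\"ock operator of $W$. If $W$ is the Weyl part of $R$, then $\cR=\cW+(n-2p)\mathsf S_{ij}\varepsilon_i\iota_j+pJ$ on $p$-forms. In particular
\begin{equation}\label{middle}
\cR=\cW+mJ\qquad\text{on }\Lambda^m\R^n .
\end{equation}

Let $\mathsf R_j=\mathsf R_j(x)=T_{jkl}\varepsilon_k\iota_l$. For a unit vector $x$, choose an orthonormal basis with $e_1=x$ and split
\[
\cW=\tfrac18W_{ijkl}\,c_ic_j\hat c_k\hat c_l=\cW_0+\cW_1+\cW_2,
\]
where $\cW_p$ collects the terms in which exactly $p$ indices are equal to $1$. The operators $\cW_0$ and $\cW_2$ commute with $s$, and $\cW_1$ anticommutes with $s$.

\begin{lemma}\label{cliff}
For any $x\in\R^n$,
\begin{equation}\label{cl1}
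c_j\mathsf R_j=-\tfrac12[c(x),\cW],\qquad \hat c_j\mathsf R_j=-\tfrac12[\hat c(x),\cW],\qquad \hat c_j[c_j,\cW]=0 .
\end{equation}
If $|x|=1$, then
\begin{equation}\label{cl2}
E_{jl}\,\hat c_jc_l=-2s\cW_2,\qquad \hat c(x)\cW c(x)-c(x)\cW\hat c(x)=2s(\cW_0-\cW_2).
\end{equation}
\end{lemma}

\begin{proof}
The Bianchi identity and the vanishing of the traces of $W$ give $W_{ijkl}c_jc_kc_l=W_{ijkl}\hat c_j\hat c_k\hat c_l=0$. Hence $c_j\mathsf R_j=\frac14T_{jkl}c_j\hat c_k\hat c_l$ and $\hat c_j\mathsf R_j=-\frac14T_{jkl}\hat c_jc_kc_l$. On the other hand
\[
[c(x),\cW]=-\tfrac12T_{jkl}\,c_j\hat c_k\hat c_l,\qquad [\hat c(x),\cW]=\tfrac12T_{jkl}\,\hat c_jc_kc_l ,
\]
and \eqref{cl1} follows. Next, $\cW_2=\frac12E_{jl}c_1c_j\hat c_1\hat c_l=-\frac12sE_{jl}\hat c_jc_l$. Finally, $\cW_0$ commutes with $c_1$ and $\hat c_1$, $\cW_2$ anticommutes with both, and each term of $\cW_1$ commutes with one and anticommutes with the other. This gives the last identity.
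\end{proof}

In particular $\cW_2$ and $\cW_0=\frac12(\cW+s\cW s)-\cW_2$ are symmetric and preserve the degree.

\subsection{Traces on the forms of middle degree}

The next lemma is classical, see \cite{p}. We include the short argument.

\begin{lemma}\label{patodi}
Let $d\ge4$. On $\Lambda^p\R^d$, for a skew matrix $a$ and a curvature tensor $R$,
\[
\Tr(a^*a)=\binom{d-2}{p-1}|a|^2,\qquad
\Tr\cR^2=\binom{d-2}{p-1}|\Ric|^2+\binom{d-4}{p-2}\big(|R|^2-4|\Ric|^2+\Scal^2\big).
\]
\end{lemma}

\begin{proof}
The first formula counts the $p$-subsets which contain $l$ but not $k$. In the second, both sides are combinations of $|R|^2$, $|\Ric|^2$, $\Scal^2$, and these are already independent for $d=4$. Adding a flat direction multiplies the generating polynomial $\sum_p(\cdot)z^p$ of either side by $1+z$. So we may assume $d=4$. Then $\cR=0$ for $p=0,4$, and $\cR$ is conjugate to $\Ric$ for $p=1,3$. For $p=2$ we have $\cR=\cW+\frac13\Scal$, so that $\Tr\cR^2=|W|^2+\frac23\Scal^2=|R|^2-2|\Ric|^2+\Scal^2$.
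\end{proof}

Let $\tau$ be the trace on $\Lambda^m\R^n$, normalized by $\tau(1)=1$, and let $\nu=\frac{n}{(n-1)(n-3)}$.

\begin{proposition}\label{traces}
For $|x|=1$ we have $\tau(\cW_0)=\tau(\cW_2)=0$ and
\begin{gather*}
\tau(\cW_0^2)=\nu\Big(\frac{n-2}{16}(w_0-4w_1)+\frac{n-3}{4}w_2\Big),\\
\tau(\cW_0\cW_2)=\frac\nu4\,w_2,\qquad \tau(\cW_2^2)=\frac{\nu(n-3)}{4}\,w_2 .
\end{gather*}
\end{proposition}

\begin{proof}
The restriction $W'$ of $W$ to $x^\perp$ has Ricci tensor $-E$ and scalar curvature $0$, and $|W'|^2=w_0-4w_1+4w_2$. By \eqref{weitz}, $\cW_0$ is its Weitzenb\"ock operator, acting on $\Lambda^m(x^\perp)\oplus x\wedge\Lambda^{m-1}(x^\perp)$. Hence $\tau(\cW_0)=0$, and Lemma~\ref{patodi} with $d=n-1$ gives $\tau(\cW_0^2)$.

Let $t_2=\tau(s_1s_2)$ and $t_4=\tau(s_1s_2s_3s_4)$. Multiplying \eqref{sum} by $s_1$ and by $s_1s_2s_3$ yields $1+(n-1)t_2=0$ and $3t_2+(n-3)t_4=0$. Thus $1-t_2=\nu(n-3)$ and $t_4-t_2=\nu$. Choose the basis so that $E$ is diagonal, with entries $E_k$. Then $\sum_kE_k=0$ and $\cW_2=-\frac12\sum_{k\ge2}E_ks_1s_k$, so that $\tau(\cW_2)=0$ and $\tau(\cW_2^2)=\frac14(1-t_2)w_2$. In the monomial basis of $\Lambda^m\R^n$, the operator $\cW_2$ is diagonal, and the diagonal part of $\cW_0$ is $-\frac14\sum_{i,j\ge2}W_{ijij}s_is_j$. Hence
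\[
\tau(\cW_0\cW_2)=\frac{t_2-t_4}{8}\sum_{i,j\ge2}W_{ijij}(E_i+E_j)=\frac\nu4\,w_2 .\qedhere
\]
\end{proof}

\section{The operator of Connes and its kernel}

\subsection{The Fredholm module and the residue}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n$. Let $G$ be the Green operator of $\Delta$ on $m$-forms, and let
\[
F=(d\delta-\delta d)\,G .
\]
This is a self-adjoint classical pseudodifferential operator of order $0$. It is equal to $1$ on exact forms and to $-1$ on coexact forms. The convention chosen on harmonic forms has no effect on the residues below.

We use the following result of Ugalde \cite[Theorem~1.2]{u2}. There is a differential operator $P_n$ such that, for $f_0,f,h\in C^\infty(M)$,
\begin{equation}\label{cocycle}
\Wres\big(f_0[F,f][F,h]\big)=\frac12\int_Mf_0\big(fP_nh+hP_nf-P_n(fh)\big)\,dv .
\end{equation}
It is formally self-adjoint and annihilates the constants. It is \emph{natural}, that is, given by a universal polynomial in $\nabla$ and $R$. It is multiplied by $e^{-n\varphi}$ when $g$ is replaced by $e^{2\varphi}g$. Its leading term is $\kappa_n\Delta^m$ for a universal constant $\kappa_n$. The proof of Proposition~\ref{kernel} shows that $\kappa_n\neq0$, and we call
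\[
\PC=\kappa_n^{-1}P_n
\]
the \emph{operator of Connes}. For $f_0=1$, the right-hand side of \eqref{cocycle} is $\kappa_n\int_Mf\,\PC h\,dv$.

\subsection{The logarithmic coefficient}\label{S32}

Fix $o\in M$ and normal coordinates $x$ at $o$. Let $r=|x|$ and $dv=\theta\,dx$, and trivialize the bundles by radial parallel transport. Let $u$ be a function which, near $o$, is a finite sum of homogeneous functions, smooth away from $o$, plus an integrable function. Its \emph{logarithmic coefficient} $\lc(u)$ is the coefficient of $\log(1/\epsilon)$ in $\int_{r>\epsilon}u\,dv$. Equivalently, it is the integral over the unit sphere of the component of degree $-n$ of $u\theta$. For the flat metric, Pizzetti's formula gives
\begin{equation}\label{pizz}
\lc(r^{-2n}f)=k_n\,(-\partial^2)^mf(0)
\end{equation}
for smooth $f$, with a constant $k_n\ne0$.

\begin{lemma}\label{res}
Let $A$, $B$ be classical pseudodifferential operators of order $-1$. Up to a universal non-zero factor, the residue density of $AB$ at $o$ is $\lc\big(\Tr A(o,\cdot)B(\cdot,o)\big)$.
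\end{lemma}

\begin{proof}
Up to such a factor, the residue density is the trace of the coefficient of $\log(1/|z|)$ in the kernel $(AB)(0,z)=\int A(0,y)B(y,z)\theta(y)\,dy$, see \cite{cm} or \cite[Chapter~7]{gvf}. The function $A(0,y)\theta(y)$ is a sum of homogeneous terms of degrees $1-n,\dots,-1$ and of a remainder $O(|\log|y||)$. The same is true of $B(y,z)$ in the variable $y-z$, with coefficients smooth in $y$. Expand these coefficients at $y=0$ up to order $n$. All the remainders contribute bounded functions of $z$.

We are left with integrals $\int_{|y|<\rho}u(y)v(y-z)\,dy$, where $u$ and $v$ are homogeneous and locally integrable. Let $e-n$ be the sum of their degrees. If $e>0$ the integral is bounded. If $e<0$ it is homogeneous of degree $e$ up to a bounded function. If $e=0$ it is $\log(1/|z|)\int_{S^{n-1}}uv+O(1)$. Summing the terms of the last kind proves the lemma.
\end{proof}

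Let $\omega$ be the volume of $S^{n-1}$, let $F(y,o)$ be the kernel of $F$, and set
\[
\Phi(y)=\frac\omega n\,F(y,o),\qquad K(y)=K(o,y)=\tau\big(\Phi(y)^*\Phi(y)\big).
\]
The function $K$ is symmetric in $o$ and $y$. The kernel $\Phi$ is a sum of homogeneous terms of degrees $-n,\dots,-1$ and of a remainder $O(|\log r|)$. Its leading term is that of the flat case, where $d\delta-\delta d=\hat c_jc_k\partial_j\partial_k$ and $G$ has kernel $r^{2-n}/((n-2)\omega)$. By \eqref{sum} this term is $r^{-n}s(x)$. Hence $K$ is a sum of homogeneous terms, starting with $r^{-2n}$, and of a remainder $O(r^{-n}|\log r|)$.

\begin{proposition}\label{kernel}
For any $f\in C^\infty(M)$,
\begin{equation}\label{PCK}
\PC f(o)=k_n^{-1}\lc\big(K\cdot(f-f(o))\big).
\end{equation}
\end{proposition}

\begin{proof}
The expansions above are uniform in $o$. By Lemma~\ref{res}, $\Wres([F,f][F,h])$ is therefore a universal non-zero multiple of the coefficient of $\log(1/\epsilon)$ in
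\[
\iint_{\operatorname{dist}(o,y)>\epsilon}K(o,y)\big(f(y)-f(o)\big)\big(h(y)-h(o)\big)
=-2\iint_{\operatorname{dist}(o,y)>\epsilon}h(o)K(o,y)\big(f(y)-f(o)\big),
\]
where the equality comes from the symmetry of $K$. Thus $P_nf(o)$ is a non-zero multiple of the right-hand side of \eqref{PCK}. By \eqref{pizz}, the latter has leading term $\Delta^mf(o)$.
\end{proof}

The operator $\Delta^m$ has a similar expression. Write the scalar heat kernel with pole at $o$ as $(4\pi t)^{-m}e^{-r^2/4t}\sum_{j\geq0}t^ju_j$, in the asymptotic sense, and let
\[
K_0=\sum_{j=0}^m\frac{\Gamma(n-j)}{4^j\,\Gamma(n)}\,r^{2j-2n}u_j .
\]

\begin{proposition}\label{laplace}
For any $f\in C^\infty(M)$ we have $\Delta^mf(o)=k_n^{-1}\lc\big(K_0\cdot(f-f(o))\big)$. If $g$ is Ricci-flat, then $r^{2n}K_0=1+q_0+O(r^5)$, where $q_0$ is a quartic polynomial and
\begin{equation}\label{q0}
\widehat q_0=\frac{n(n-2)}{360}\big((n-4)(n-6)w_2+4(n-4)w_1+3w_0\big).
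\end{equation}
Here the $w_j$ are formed with the Weyl tensor at $o$.
\end{proposition}

\begin{proof}
We may assume $f(o)=0$. The coefficient of $t^m$ in $e^{-t\Delta}f(o)$ is $(-\Delta)^mf(o)/m!$. The term $u_j$ contributes to it through the Taylor component of degree $n-2j$ of $u_jf\theta$. The integral of this component over the sphere is $\lc(r^{2j-2n}u_jf)$, and the radial integral is $\frac12(4t)^{n-j}\Gamma(n-j)$. This proves the first assertion up to a constant, which is fixed by \eqref{pizz}.

For a Ricci-flat metric (see \cite[Section~5]{lp}),
\begin{equation}\label{theta}
\theta=1-\tfrac1{180}w_2+O(r^5).
\end{equation}
We have $u_0=\theta^{-1/2}$ and $(r\partial_r+j)(\theta^{1/2}u_j)=-\theta^{1/2}\Delta u_{j-1}$. As $\partial^2|E|^2=6|T|^2$ and $\partial^2|T|^2=2|W|^2$, it follows that $u_1=\frac1{180}|T|^2+O(r^3)$ and $u_2=\frac1{180}|W|^2+O(r)$. Hence
\[
q_0=\frac{w_2}{360}+\frac{w_1}{720(n-1)}+\frac{w_0}{2880(n-1)(n-2)},
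\]
and \eqref{hat} gives \eqref{q0}.
\end{proof}

\subsection{The operator on a product with a circle}

Let $M=S^1\times N$ be a Riemannian product, and let $z$ be the arc length on $S^1$. Let $\lambda^2$, with $\lambda>0$, run through the eigenvalues of $\Delta$ on the coexact $(m-1)$-forms of $N$. Up to a constant, $\sum_\lambda e^{-t\lambda^2}$ is the alternating sum of the heat traces of $N$ in degrees $m-1,m-2,\dots,0$. So there is an expansion
\[
\sum_\lambda e^{-t\lambda^2}\sim \text{const}+\sum_{j\ge0}h_j\,t^{\,j-m+1/2},\qquad t\to0 .
\]

\begin{proposition}\label{cyl}
If $f$ depends only on $z$, then
\begin{equation}\label{cylf}
\frac1{\vol N}\int_N\PC f\,dv=\sum_{j=0}^{m-1}(-4)^j\,\frac{\Gamma(m-\frac12)}{\Gamma(m-j-\frac12)}\,\frac{h_j}{h_0}\,(-\partial_z^2)^{m-j}f .
\end{equation}
\end{proposition}

\begin{proof}
Let $\beta$ be a normalized coexact eigenform for $\lambda^2$, and let $\alpha=\lambda^{-1}d\beta$. In the plane spanned by $e^{ikz}\alpha$ and $e^{ikz}dz\wedge\beta$, the exact forms are the multiples of $e^{ikz}(\lambda\alpha+ik\,dz\wedge\beta)$. So $F$ acts on this plane by
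\[
\frac1{\lambda^2+k^2}\begin{pmatrix}\lambda^2-k^2&-2i\lambda k\\ 2i\lambda k&k^2-\lambda^2\end{pmatrix}.
\]
For $z\ne0$, the inverse Fourier transform of each entry has modulus $\lambda e^{-\lambda|z|}$. On the remaining components of the Hodge decomposition of $N$, the operator $F$ is $\pm1$ up to finite rank.

By Poisson summation, the kernel of $F$ near $z=0$ differs by a smooth kernel from the one obtained by Fourier transform on $\R$. Such a change alters $K$ by $O(r^{-n})$ and does not affect \eqref{PCK}. After making it, the integral of $K((0,y),(z,y'))$ over $N\times N$ is a squared Hilbert--Schmidt norm, proportional to
\[
\psi(z)=\sum_\lambda\lambda^2e^{-2\lambda|z|}.
\]

In the definition of $\lc$, the region $r>\epsilon$ may be replaced by $|z|>\epsilon$. Indeed, the integral of a homogeneous function $u$ of degree $-n-j$ over $\{|z|>\epsilon,\ r<\rho\}$ is $\text{const}\cdot\epsilon^{-j}+O(1)$ if $j>0$, and $\log(1/\epsilon)\int_{S^{n-1}}u+O(1)$ if $j=0$. So the left-hand side of \eqref{cylf} at $z=0$ is proportional to the coefficient of $\log(1/\epsilon)$ in $\int_{\epsilon<|z|<\rho}\psi(z)(f(z)-f(0))\,dz$.

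The series $\sum_\lambda\lambda^{-v}$ continues meromorphically, with simple poles at $v=n-1-2j$ and residues $\rho_j=2h_j/\Gamma(m-j-\frac12)$. Mellin inversion gives
\[
\psi(z)=\sum_{j=0}^{m-1}\rho_j\,(n-2j)!\,|2z|^{2j-n-1}+O(|z|^{-1}).
\]
The required coefficient is thus $2^{-n}\sum_{j<m}4^j\rho_jf^{(n-2j)}(0)$. Normalizing the term $j=0$ yields \eqref{cylf}.
\end{proof}

\section{The comparison with the GJMS operator}

\subsection{The difference operator and the main theorem}

Let $\PG$ be the critical GJMS operator, with leading term $\Delta^m$. It is natural and has the same conformal covariance as $\PC$ \cite{gjms}. It is formally self-adjoint and annihilates the constants \cite{gz}. For a Ricci-flat metric it is equal to $\Delta^m$, see \cite[Chapter~7]{fg} or \cite{go}. Let
\[
D=\PC-\PG .
\]
Symbols are normalized so that $\Delta$ has symbol $|\xi|^2$.

\begin{theorem}\label{main}
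Let $n\ge6$ be even. For any metric, $D$ has order at most $n-4$, and its symbol of order $n-4$ is
\begin{equation}\label{symbol}
\sigma(D)(\xi)=|\xi|^{n-8}\big(a_0w_0(\xi)+a_1w_1(\xi)+a_2w_2(\xi)\big),
\end{equation}
where the $w_j$ are the polynomials \eqref{w} formed with the Weyl tensor, and
\begin{gather*}
a_0=\frac{23n^2-124n+180}{360},\qquad
a_1=-\frac{9n^4-28n^3-280n^2+1584n-2160}{360(n-3)},\\
a_2=\frac{(n-4)(n-6)(n^3+9n^2+14n-120)}{360(n-3)} .
\end{gather*}
\end{theorem}

The shape of the symbol is dictated by invariance, as we show first. The constants will then be computed on a Ricci-flat manifold.

\begin{proposition}\label{shape}
The operator $D$ has order at most $n-4$, and \eqref{symbol} holds for some constants $a_0,a_1,a_2$ depending only on $n$.
\end{proposition}

\begin{proof}
By naturality and homogeneity, $Df$ is a combination of complete contractions of $\nabla^{k_1}R\otimes\dots\otimes\nabla^{k_p}R\otimes\nabla^kf$ with $k+\sum_i(k_i+2)=n$. Since the leading terms cancel, we may assume $p\ge1$.

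Suppose that $D$ has order at most $n-2-j$ for all metrics, where $j\in\{0,1,2\}$. Its symbol $\sigma$ of that order is then conformally covariant, and so vanishes for conformally flat metrics. Take $|\xi|=1$. In a non-zero complete contraction of $\nabla^jR$ with copies of $\xi$, at most two indices of $R$ are paired with $\xi$. By the Bianchi identities, modulo terms quadratic in $R$, the symbol $\sigma$ is therefore a combination of
\[
(\nabla_\xi^{\,a}(\nabla^*\nabla)^b\,\mathsf S)(\xi,\xi)\quad\text{and}\quad\nabla_\xi^{\,a}\Delta^bJ,\qquad a+2b=j .
\]
Linearize at the flat metric along $e^{2\epsilon\varphi}g$, with $\varphi=e^{\langle\eta,x\rangle}$. Then $\mathsf S(\xi,\xi)$ and $J$ become $-\langle\xi,\eta\rangle^2\varphi$ and $-|\eta|^2\varphi$. For $j=0$ and $j=1$ the resulting polynomials in $\eta$ are independent, and there are no quadratic terms. So $\sigma=0$ in these two cases, and $D$ has order at most $n-4$.

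For $j=2$ there is exactly one linear relation. It corresponds to the Bach tensor
\[
B_{ij}=\nabla_k\nabla_k\mathsf S_{ij}-\nabla_k\nabla_j\mathsf S_{ik}+\mathsf S_{kl}W_{ikjl}.
\]
Thus $\sigma=bB(\xi,\xi)+Q(R,\xi)$, with $b$ constant and $Q$ quadratic in $R$. Rescale an arbitrary metric by $e^{2\varphi}$, where $\varphi(o)=0$, $d\varphi(o)$ is arbitrary, and the Hessian is chosen to leave $R(o)$ unchanged. Then $B_{ij}(o)$ changes by a polynomial in $d\varphi(o)$ whose quadratic part is a non-zero multiple of $(n-4)W_{ikjl}\varphi_k\varphi_l$, see \cite[Chapter~6]{fg}. Hence $b=0$.

Another choice of the Hessian makes $\Ric(o)=0$, so that $\sigma=Q(W,\xi)$. In a non-zero contraction of $W\otimes W$ with copies of $\xi$, the two factors receive the same number $i\le2$ of copies. By the Bianchi identity the contraction is a multiple of $w_i(\xi)$.
\end{proof}

\subsection{The kernel for a Ricci-flat metric}

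In this subsection and the next one, $g$ is Ricci-flat and $W$ denotes its curvature at $o$. All expansions may be differentiated term by term. Let $(e_j)$ be the radially parallel orthonormal frame, and let $\Pi$ be the parallel transport of forms from $o$. Identify $x$ with the vector field $\frac12\nabla r^2$. Recall the standard expansions (see \cite[Chapter~1]{bgv})
\begin{equation}\label{sync}
\nabla_j\Pi=\tfrac12\mathsf R_j+O(r^2),\qquad \nabla_jx_k=\delta_{jk}-\tfrac13E_{jk}+O(r^3).
\end{equation}

\begin{proposition}\label{second}
We have $r^n\Phi=s\big(1+Y+O(r^3)\big)$, where $Y$ is homogeneous of degree $2$ and
\[
Y=-\frac1{2n}\Big(\cW_0+\frac13\cW_2\Big)\qquad\text{for }|x|=1 .
\]
\end{proposition}

\begin{proof}
The first heat coefficient of $\Delta=\nabla^*\nabla+\cR$ is $\theta^{-1/2}\Pi$, and the second has value $-\cW$ at $o$. Integrating the heat kernel in time gives
\[
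-\omega\,G(\cdot,o)=\frac{r^{2-n}}{2-n}\,\Pi\Big(1-\frac{r^2}{2(n-4)}\cW+O(r^3)\Big).
\]
Write $d\delta-\delta d=(\hat c_j\nabla_j)(c_k\nabla_k)$, and abbreviate $c=c(x)$, $\hat c=\hat c(x)$. By \eqref{sync} and \eqref{cl1},
\[
-\omega\,c_k\nabla_kG(\cdot,o)=r^{-n}c\,\Pi-\frac{r^{2-n}}{4(n-2)}\{c,\cW\}+O(r^{4-n}).
\]
Now apply $\hat c_j\nabla_j$. On $m$-forms, both $\hat c_jc_j$ and $\hat c_j\{c_j,\cW\}=2\hat c_jc_j\cW-\hat c_j[c_j,\cW]$ vanish. Using \eqref{sync} and \eqref{cl1} again, we find
\[
-n\,r^n\Phi=-ns-\tfrac13E_{jk}\hat c_jc_k+\tfrac14c\,[\hat c,\cW]+\tfrac14\hat c\,\{c,\cW\}+O(r^3).
\]
The last two terms add up to $\frac14(\hat c\,\cW c-c\,\cW\hat c)$. By \eqref{cl2}, the part of degree $2$ is therefore equal to $s\big(\frac23\cW_2+\frac12\cW_0-\frac12\cW_2\big)$ on the unit sphere.
\end{proof}

The operator $Y$ is symmetric and commutes with $s$, so that $\tau(Y\cW_1)=0$. By Proposition~\ref{traces}, $\tau(Y)=0$, and on the unit sphere
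\begin{align}
\tau(Y^2)&=\frac{\nu}{4n^2}\Big(\frac{n-2}{16}(w_0-4w_1)+\frac{5n-12}{18}w_2\Big),\label{YY}\\
\tau(Y\cW)&=-\frac{\nu(n-2)}{2n}\Big(\frac{w_0-4w_1}{16}+\frac{w_2}{3}\Big).\label{YW}
\end{align}

\subsection{The inverted metric and the main formula}\label{S43}

On a punctured neighbourhood of $o$, consider the metric $\tilde g=r^{-4}g$ and its orthonormal frame $\tilde e_j=r^2s(x)e_j$. We use this frame to trivialize the forms. Let
\[
L=\partial^2-2(n-2)r^{-1}\partial_r .
\]
By the conformal change formula for the Laplacian, a function $u=O(r^k)$ satisfies
\begin{equation}\label{tildelap}
-\tilde\Delta u=r^4Lu+O(r^{k+4}).
\end{equation}

\begin{lemma}\label{inverted}
In this trivialization, $\tilde\nabla_{e_j}=e_j+A_j+O(r^2)$, where $A_j$ is skew and homogeneous of degree $1$, and
\begin{equation}\label{AA}
\sum_j\tau(A_j^*A_j)=\nu(n-3)\Big(\frac{w_1}{16}-\frac{w_2}{9}\Big)\qquad\text{for }|x|=1 .
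\end{equation}
The Weitzenb\"ock operator of $\tilde g$ on $m$-forms is
\begin{equation}\label{tildeR}
\tilde\cR=r^4\,s\,\cW(x)\,s-\frac n{45}\,r^2w_2+O(r^7),
\end{equation}
where $\cW(x)=\cW+O(r)$ is the Weitzenb\"ock operator of $g$ at $x$, which has trace zero.
\end{lemma}

\begin{proof}
Let $\mathbf n=x/r$, and let $u\wedge v$ denote the matrix $uv^{\mathsf t}-vu^{\mathsf t}$. In the frame $r^2e_j$ we have $\tilde\nabla_v=\nabla_v+\frac2r\,\mathbf n\wedge v$. Conjugation by $s=1-2\mathbf n\mathbf n^{\mathsf t}$ changes the sign of the last term and adds $s\nabla_vs=2\,\mathbf n\wedge\nabla_v\mathbf n$. By \eqref{sync},
\[
2\,\mathbf n\wedge\nabla_v\mathbf n=\frac2r\,\mathbf n\wedge\Big(v-\frac13Ev\Big)+O(r^2).
\]
The singular terms cancel, and $A_j=\frac12\mathsf R_j-\frac2{3r}\,\mathbf n\wedge Ee_j$. At $x=e_1$, the entries of this matrix are $(A_j)_{1l}=-\frac16E_{jl}$ and $(A_j)_{kl}=\frac12W_{1jkl}$ for $k,l\ge2$. So
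\[
\sum_j|A_j|^2=\tfrac14(w_1-2w_2)+\tfrac1{18}w_2=\tfrac14w_1-\tfrac49w_2 .
\]
By Lemma~\ref{patodi}, $\tau(a^*a)=\frac14\nu(n-3)|a|^2$, and \eqref{AA} follows.

In the frame $r^2e_j$, the Weyl tensor of $\tilde g$ is $r^4$ times that of $g$. The conformal change formula for the scalar curvature and \eqref{theta} give
\[
\tilde J=-r^2\Delta r^2-\tfrac n2|dr^2|^2=2r^3\partial_r\log\theta=-\tfrac2{45}r^2w_2+O(r^7).
\]
Now \eqref{tildeR} follows from \eqref{middle}.
\end{proof}

We can now prove the main formula of the article.

\begin{proposition}\label{fourth}
We have $r^{2n}K=1+q+O(r^5)$, where $q$ is a quartic polynomial. If $n\ge8$, then $q=\alpha_0w_0+\alpha_1w_1+\alpha_2w_2$, with
\begin{gather*}
\alpha_0=\frac{17n^3-121n^2+270n-180}{720\,n(n-1)(n-2)(n-3)(n-4)},\qquad
\alpha_1=\frac{-11n^4+4n^3+372n^2-1080n+720}{720\,n(n-1)(n-2)(n-3)(n-4)},\\
\alpha_2=\frac{n^3+2n^2+10n-60}{180\,n(n-2)(n-3)} .
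\end{gather*}
If $n=6$, the same formula holds up to a multiple of $r^4$.
\end{proposition}

\begin{proof}
Let $H$ be the projection onto harmonic forms. Away from the diagonal, the kernel of $F$ coincides with that of $2d\delta G+H$ and with that of $-2\delta dG-H$. So the columns of $\Phi$ are closed and coclosed $m$-forms. In middle degree both conditions are conformally invariant, and therefore
\begin{equation}\label{harm}
(\tilde\nabla^*\tilde\nabla+\tilde\cR)Z=0,
\end{equation}
where $Z=r^ns\Phi=1+Y+O(r^3)$ is the matrix of $\Phi$ in the frame $\tilde e_j$. As $\tau(Y)=0$,
\[
r^{2n}K=\tau(Z^*Z)=1+q'+q+O(r^5),
\]
with $q'$ and $q$ homogeneous of degrees $3$ and $4$.

Along $\tilde g$-unit vectors, the connection form and the derivative of $Z$ are $O(r^3)$. The divergence of the connection form is skew and $O(r^4)$. By \eqref{tildelap} and \eqref{tildeR}, the symmetric part of the term of order $r^4$ in \eqref{harm} thus reads $LY=s\cW s$. Hence
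\begin{equation}\label{dY}
\sum_j\tau\big((\partial_jY)^2\big)=\tfrac12L\,\tau(Y^2)-\tau(Y\cW).
\end{equation}

Equation \eqref{harm} also gives the Bochner formula
\[
-\tfrac12\tilde\Delta\,\tau(Z^*Z)=r^4\sum_j\tau\big((\tilde\nabla_{e_j}Z)^*\tilde\nabla_{e_j}Z\big)+\tau(Z^*\tilde\cR Z).
\]
Here $\tilde\nabla_{e_j}Z=A_j+\partial_jY+O(r^2)$. The two displayed terms are orthogonal, since the first is skew and the second is symmetric. Since $\cW(x)$ has trace zero,
\[
\tau(Z^*\tilde\cR Z)=2r^4\tau(Y\cW)-\frac n{45}r^2w_2+O(r^7).
\]
Comparing the terms of order $r^5$ and $r^6$ and using \eqref{dY}, we get $Lq'=0$ and
\[
\tfrac12L\big(q-\tau(Y^2)\big)=\sum_j\tau(A_j^*A_j)+\tau(Y\cW)-\frac n{45}r^{-2}w_2 .
\]
By \eqref{YW} and \eqref{AA}, the function $p=(n-1)(n-3)\big(q-\tau(Y^2)\big)$ therefore satisfies, on the unit sphere,
\begin{equation}\label{Lp}
\tfrac12Lp=-\frac{n-2}{32}\,w_0+\frac{n^2-n-4}{16}\,w_1-\frac{2n^3+2n^2-9n-30}{90}\,w_2 .
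\end{equation}

On homogeneous functions of degree $k$, we have $-r^2L=\Delta_{S^{n-1}}+k(n-2-k)$. Hence $q'=0$. Likewise \eqref{Lp} determines $p$ if $n\ge8$, and determines it up to a multiple of $r^4$ if $n=6$. By \eqref{lap}, on the unit sphere,
\[
\tfrac12Lw_0=-2(n-6)w_0,\qquad \tfrac12Lw_1=w_0-3(n-4)w_1,\qquad \tfrac12Lw_2=3w_1-4(n-2)w_2 .
\]
Solving this triangular system gives the solution
\[
p=\frac{23n^2-124n+180}{2880(n-2)(n-4)}\,w_0+\frac{-11n^3+49n^2+12n-180}{720(n-2)(n-4)}\,w_1+\frac{2n^3+2n^2-9n-30}{360(n-2)}\,w_2 ,
\]
valid for all $n\ge6$. It remains to divide by $(n-1)(n-3)$ and to add \eqref{YY}.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}

By Proposition~\ref{shape}, only the constants remain to be found. Let $X$ be a K3 surface with a Ricci-flat metric \cite{y}, and let $M$ be the product of $X$ with a flat torus $\mathbb T^{n-4}$. Choose $o$ with $W(o)\ne0$. At $o$, the polynomials $w_0,w_1,w_2$ are non-zero and have degrees $4,2,0$ in the variables of the torus. So they are linearly independent.

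On $M$ we have $\PG=\Delta^m$. By Propositions~\ref{kernel} and~\ref{laplace},
\[
Df(o)=k_n^{-1}\lc\big((K-K_0)(f-f(o))\big),
\]
and the expansion of $K-K_0$ starts with $r^{-2n}(q-q_0)$. Only this first term involves derivatives of $f$ of order $n-4$. By \eqref{pizz}, it contributes $(-\partial^2)^m\big((q-q_0)f\big)(0)$. Taking $f=e^{i\langle x,\xi\rangle}$, we obtain
\[
a_0w_0+a_1w_1+a_2w_2=\widehat q-\widehat q_0 .
\]
With \eqref{hat}, \eqref{q0} and Proposition~\ref{fourth}, this gives
\begin{align*}
a_2&=n(n-2)(n-4)(n-6)\big(\alpha_2-\tfrac1{360}\big),\\
a_1&=n(n-2)(n-4)\big(3\alpha_2+2(n-1)\alpha_1-\tfrac1{90}\big),\\
a_0&=n(n-2)\big(\tfrac32\alpha_2+2(n-1)\alpha_1+4(n-1)(n-2)\alpha_0-\tfrac1{120}\big).
\end{align*}
The first two lines are proved for $n\ge6$ and the third for $n\ge8$. Substituting the values of the $\alpha_j$ yields the constants of the theorem.

To cover $n=6$ we compute $a_0$ a second time, by an argument which applies to every $n\ge6$. Write $M=S^1\times N$ with $N=X\times\mathbb T^{n-5}$. Then $\sigma(D)(dz)=a_0|W|^2$, and the term $j=2$ of \eqref{cylf} gives
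\begin{equation}\label{a0}
\frac{a_0}{\vol N}\int_N|W|^2\,dv=4(n-3)(n-5)\,\frac{h_2}{h_0}.
\end{equation}
On a Ricci-flat manifold of dimension $d$, the coefficient of $t^2$ in $(4\pi t)^{d/2}\Tr e^{-t\Delta}$ on $p$-forms is the integral of $\Tr\big(\frac1{180}|W|^2+\frac1{12}[\nabla_i,\nabla_j][\nabla_i,\nabla_j]+\frac12\cR^2\big)$, see \cite[Chapter~4]{gi} and \cite{p}. By Lemma~\ref{patodi} this trace is
\[
\frac1{180}\Big(\binom dp-15\binom{d-2}{p-1}+90\binom{d-4}{p-2}\Big)|W|^2 .
\]
Take $d=n-1$ and form the alternating sum over $p\le m-1$. Then \eqref{a0} becomes
\begin{align*}
a_0&=\frac{(n-3)(n-5)}{45}\cdot\frac{\binom{n-2}{m-1}-15\binom{n-4}{m-2}+90\binom{n-6}{m-3}}{\binom{n-2}{m-1}}\\
&=\frac{8(n-3)(n-5)-30(n-2)(n-5)+45(n-2)(n-4)}{360}=\frac{23n^2-124n+180}{360}.
\end{align*}
This agrees with the value found above for $n\ge8$ and completes the proof. \qed

\section{Consequences of the main theorem}

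\subsection{A characterization of conformal flatness}

By Lemma~\ref{quartic} and Theorem~\ref{main}, the mean value of $\sigma(D)$ on the unit sphere of each cotangent space is $\bar a\,|W|^2$, where
\[
\bar a=a_0+\frac{a_1}n+\frac{3a_2}{2n(n+2)}=\frac{31n^4-277n^3+848n^2-1052n+432}{720(n+2)(n-3)} .
\]
For $n=6+k$ the numerator is $31k^4+467k^3+2558k^2+5992k+4992$. Hence $\bar a>0$.

\begin{theorem}\label{flat}
Let $n\ge6$ be even, and let $U$ be an open subset of $M$. Then $\PC=\PG$ on $U$ if and only if $g$ is locally conformally flat on $U$. At every point where $W\ne0$, the difference has order exactly $n-4$.
\end{theorem}

\begin{proof}
The last assertion follows from $\bar a>0$. So $D=0$ on $U$ forces $W=0$ on $U$, which is equivalent to local conformal flatness. Conversely, $D$ is natural, conformally covariant, and zero for the flat metric.
\end{proof}

\begin{theorem}\label{spec}
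As $t\to0$,
\[
\Tr e^{-t\PG}-\Tr e^{-t\PC}=\frac{\omega\,\Gamma(2-\frac4n)}{n(2\pi)^n}\;\bar a\;t^{\frac4n-1}\int_M|W|^2\,dv+o\big(t^{\frac4n-1}\big).
\]
In particular, $\PC$ and $\PG$ are isospectral if and only if $g$ is locally conformally flat.
\end{theorem}

\begin{proof}
For $0\le u\le1$, the operator $P_u=\PG+uD$ is self-adjoint with principal symbol $|\xi|^n$. By Duhamel's formula, the left-hand side is $t\int_0^1\Tr(De^{-tP_u})\,du$. The standard heat expansion (see \cite[Chapter~1]{gi}) gives, uniformly in $u$,
\[
\Tr(De^{-tP_u})=(2\pi)^{-n}\int_{T^*M}\sigma(D)\,e^{-t|\xi|^n}+o\big(t^{\frac4n-2}\big).
\]
Integration in polar coordinates gives the result.
\end{proof}

\subsection{An example}

For $n=8$, Theorem~\ref{main} reads
\[
\sigma(D)=\frac{11}6\,w_0-\frac{42}5\,w_1+\frac{24}5\,w_2 .
\]
Let $M=S^2\times\mathbb T^6$, with $S^2$ of curvature $1$, and let $z$ be a coordinate on the torus. At $\xi=dz$ we have $w_0=\frac{20}7$ and $w_1=2w_2=\frac5{63}$, so that $\sigma(D)(dz)=\frac{100}{21}$. The heat expansion of $S^2$ gives $h_2/h_0=\frac1{15}$. By Proposition~\ref{cyl}, the coefficient of $\partial_z^4$ in $\PC$, acting on functions of $z$, is $4$. The corresponding coefficient of $\PG$ must then be $-\frac{16}{21}$. Juhl's explicit formula \cite{j} gives the same value, which checks the theorem on a metric that is not Einstein.

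\subsection{The dimension $n=6$ and the anomaly of the two-form field}

In dimension $6$ the operator $D$ has order two, and its symbol determines it.

\begin{theorem}
Let $n=6$. For any metric,
\begin{equation}\label{six}
\PC=\PG+\delta\,V d,\qquad V_{ij}=\frac{11}{15}\,|W|^2g_{ij}-\frac83\,W_{iabc}W_{jabc}.
\end{equation}
Consequently
\[
\Wres\big(f_0[F,f][F,h]\big)=\kappa_6\int_Mf_0\Big(\tfrac12\big(f\PG h+h\PG f-\PG(fh)\big)+V(df,dh)\Big)dv .
\]
\end{theorem}

\begin{proof}
Here $a_0=\frac{11}{15}$, $a_1=-\frac83$ and $a_2=0$. So $D-\delta Vd$ has order at most one. It is real and formally self-adjoint, hence of order zero, and it annihilates the constants. This proves \eqref{six}. The second formula follows from \eqref{cocycle}.
\end{proof}

The two terms of $V(df,dh)$ are those whose coefficients were left undetermined in \cite{u1}. They also occur in the Weyl anomaly of a two-form gauge field with a position-dependent coupling, computed by Osborn and Stergiou with heat kernel methods. Let $v$ be the logarithmic derivative of the coupling. For a Ricci-flat metric, the part of \cite[equation~(3.16)]{os} which is quadratic in $v$ is $-\frac18\big(|d\delta v|^2+V(v,v)\big)$. For $v=df$ its integral is thus $-\frac18\int_Mf\,\PC f\,dv$.

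\end{document}
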